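\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Ha}{\mathbb{H}_{\alpha}}

\begin{document}

\title{A short proof of the scaling limit of critical percolation clusters\\ on hyperbolic random half-planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Archer and Croydon proved that a large critical percolation cluster on a hyperbolic random half-planar triangulation converges, after rescaling, to the Brownian continuum random tree. We derive this from Donsker's theorem and the law of large numbers, applied directly to the peeling exploration. No branching process or conditioned random walk is used. Their scaling limit for the simple random walk on the cluster is recovered as a corollary.\\
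\textbf{AMS 2020 MSC:} 60K35 (primary), 05C80, 60F17, 60K37, 82B43.\\
\textbf{Keywords and phrases:} random planar map, critical percolation, peeling, ladder times, continuum random tree.
\end{abstract}

\section{Introduction}

This article concerns critical site percolation on the half-planar triangulations of Angel and Ray \cite{AR15}. Their laws $(\Ha)_{\alpha\in[0,1)}$ are the translation-invariant, domain Markov laws on loopless triangulations of the half-plane. We fix $\alpha\in(\frac23,1)$, which is the hyperbolic range. Ray \cite[Theorem 2.7]{Ray14} found the percolation threshold to be
\begin{equation}\label{pc}
p_c=\frac12\left(1-\sqrt{3-\frac2\alpha}\right).
\end{equation}

Sample a map from $\Ha$, and colour its internal vertices independently, black with probability $p_c$ and white otherwise. On the boundary, the root vertex $\rho$ is black and every other vertex is white. The \emph{root cluster} is the component of $\rho$ in the subgraph induced by the black vertices. All probabilities are annealed, that is, they average over both the map and the colours. Our purpose is to give a short proof of the following theorem of Archer and Croydon \cite[Theorem 1.1]{ArC23}.

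\begin{theorem}\label{thm:main}
Let $C_n$ be the root cluster conditioned on containing at least $n$ vertices, with graph metric $d_n$ and counting measure $\nu_n$. Let $(\T,d_\T,\nu_\T,\rho_\T)$ be the Brownian continuum random tree conditioned on its mass being at least $1$. For some $\gamma=\gamma(\alpha)\in(0,\infty)$,
\[\left(C_n,\frac{1}{\gamma\sqrt n}d_n,\frac1n\nu_n,\rho\right)\overset{(d)}{\longrightarrow}(\T,d_\T,\nu_\T,\rho_\T)\]
in the pointed Gromov-Hausdorff-Prohorov topology as $n\to\infty$.
\end{theorem}

The argument works equally for the effective resistance metric. Together with \cite{Cro18}, it therefore also gives \cite[Theorem 1.2]{ArC23}.

\begin{theorem}\label{thm:RW}
Let $X^n$ be the discrete-time simple random walk on $C_n$ from $\rho$, and let $X^\T$ be Brownian motion on $\T$ from $\rho_\T$. For some $\theta=\theta(\alpha)\in(0,\infty)$, the convergence of Theorem \ref{thm:main} holds jointly with
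\[\left(X^n_{\lfloor\theta n^{3/2}t\rfloor}\right)_{t\ge0}\overset{(d)}{\longrightarrow}\left(X^\T_t\right)_{t\ge0},\]
in the topology on spaces carrying a c\`adl\`ag path that is recalled in Section \ref{sec:GHP}.
\end{theorem}

The strategy is to colour the left half of the boundary black and let the peeling exploration run forever. The black boundary then behaves as a stack, whose height is an unconditioned centred random walk $S$. Three observations give Theorem \ref{thm:main}.
\begin{enumerate}
\item Each new minimum of $S$ produces a cut vertex. Hence distances along the stack are sums of i.i.d.\ variables, and grow at a deterministic rate $c$.
\item The stack is a path in the graph, so graph distances are bounded by distances in the tree coded by $S$. This makes the law of large numbers uniform, with no need for a rate of convergence.
\item The excursions of $S$ above its minimum carry independent copies of the root cluster. The first copy with at least $n$ vertices has exactly the law of $C_n$, and it corresponds to the first Brownian excursion of duration at least $1$.
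\end{enumerate}

The only earlier proof that we know is that of \cite{ArC23}. It reverses the exploration in time to obtain a two-type Galton-Watson tree, and applies Miermont's invariance principle \cite{Mie08}. Distances are transferred to the decorated tree by a spinal decomposition and large deviations, following Stufler \cite{Stu20}, and measures by the Vervaat transform. The limiting law of the last jump is then used to isolate one large tree on the root loop. Finally, the conditioning is moved from the duration of the exploration to the size of the cluster. None of these steps is needed here. For Theorem \ref{thm:main}, we quote only the law of one peeling step and textbook facts about random walks and Brownian motion.

The ideas that we combine have precedents. Exploring percolation by peeling is due to Angel \cite{Ang03}; see also \cite{AC15}. The exploration below is the one used in \cite{Ray14,ArC23}, and descriptions of clusters as filled-in looptrees appear in \cite{CK15,Ric18,ArC23}. Ladder variables are the classical means of comparing the height process of a tree with its coding walk \cite{LGLJ98,MM03,LG05}, and our first observation applies that idea to the graph distance itself. Bounds like the second are known for looptrees \cite{CK14,Mar22}, whose Brownian limits are studied in \cite{CHK15,KR20}. Selecting the first large member of an i.i.d.\ sequence is a standard device for trees \cite{DLG02,LG05}, and is applied in \cite{ArC23} to the underlying two-type tree. The simplification comes from using these ideas on one infinite graph, in which distances satisfy the exact identity \eqref{eq:exact}.

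Section \ref{sec:background} collects background, and Section \ref{sec:model} describes the exploration. Distances are treated in Section \ref{sec:dist}. Theorems \ref{thm:main} and \ref{thm:RW} are proved in Sections \ref{sec:proof} and \ref{sec:RW}, respectively. Appendix \ref{sec:notation} lists the notation.

\section{Background}\label{sec:background}

\subsection{The continuum random tree}\label{sec:CRT}

A continuous function $g$ on an interval, or a sequence $g$, defines the pseudo-metric
\[d_g(s,t)=g(s)+g(t)-2\min_{[s\wedge t,\,s\vee t]}g.\]
The tree $\T$ is coded in this way by a Brownian excursion, sampled from It\^o's measure conditioned on duration at least $1$; see \cite{Ald93,LG05}.

We realise it as follows. Let $W$ be a standard Brownian motion, $\underline W$ its running minimum, and $\ZZ=\{t\ge 0:W_t=\underline W_t\}$. By L\'evy's theorem and excursion theory \cite[Chapters VI and XII]{RY99}, almost surely:
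\begin{enumerate}[(W1)]
\item $\underline W$ is non-constant on every open interval of $[0,\infty)$ that meets $\ZZ$;
\item $[0,\infty)\setminus\ZZ$ has a first component $(a,b)$ of length at least $1$, and $1<b-a<\infty$.
\end{enumerate}
Moreover, $(W_{a+t}-W_a)_{0\le t\le b-a}$ has the required conditioned law. We thus take $(\T,d_\T)$ to be the quotient of $([a,b],d_W)$, with projection $\pi$. The root is $\rho_\T=\pi(a)=\pi(b)$, and $\nu_\T$ is the image of Lebesgue measure on $[a,b]$, which has full support. We extend $\pi$ continuously to $[0,\infty)$ by giving it the value $\rho_\T$ outside $[a,b]$.

\subsection{Gromov-Hausdorff-type topologies}\label{sec:GHP}

Consider two pointed compact metric spaces with finite measures, embedded isometrically in a common space. Add the Hausdorff distance between the spaces, the Prohorov distance between the measures and the distance between the roots. The infimum of this sum over all embeddings is the pointed Gromov-Hausdorff-Prohorov (GHP) distance \cite{ADH13}. For spaces that also carry a c\`adl\`ag path, one includes the Skorohod $J_1$ distance between the paths in the sum \cite{Khe23}. We use the following standard criterion.

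\begin{lem}\label{lem:GHP}
Let $(K_n,d_{K_n},\mu_n,\rho_n)$ be finite pointed metric measure spaces. Let $(K,d_K,\mu,\rho_K)$ be compact, with $\mu$ finite and of full support. Suppose that there are maps $f_n:K_n\to K$ with
\[\max_{u,v\in K_n}\left|d_{K_n}(u,v)-d_K(f_n(u),f_n(v))\right|\to0,\qquad \mu_n\circ f_n^{-1}\to\mu\ \text{ weakly},\qquad f_n(\rho_n)\to\rho_K.\]
Then $K_n\to K$ in the pointed GHP topology.
\end{lem}
\begin{proof}
Choose positive $\delta_n\to0$ bounding the maximum above. Extend the two metrics to $K_n\sqcup K$ by placing $u\in K_n$ and $y\in K$ at distance $\min_{v\in K_n}\{d_{K_n}(u,v)+\delta_n+d_K(f_n(v),y)\}$. Each $u$ is then within $\delta_n$ of $f_n(u)$. So it suffices that the images under $f_n$ of the set, the measure and the root converge in $K$. The last two do so by assumption. Since $\mu$ charges every open ball, each such ball meets $f_n(K_n)$ for large $n$. By compactness, $f_n(K_n)\to K$ in the Hausdorff distance.
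\end{proof}

\subsection{Cut vertices}

Suppose that two connected graphs $H,H'$ have a single common vertex $z$. We then say that $H\cup H'$ is obtained by \emph{attaching $H$ to $H'$ at $z$}. The graph distance $d$ of $H\cup H'$ restricts to those of $H$ and $H'$, and
\begin{equation}\label{eq:cut}
d(u,v)=d(u,z)+d(z,v),\qquad u\in H,\ v\in H'.
\end{equation}
We write $|H|$ for the number of vertices of $H$.

\section{Hyperbolic maps and percolation}\label{sec:model}

\subsection{Peeling of half-planar maps}

To \emph{peel} a boundary edge is to reveal the triangle incident to it, together with any finite region that this triangle cuts off. We need the following facts from \cite{AR15}; they are collected in \cite[Section 3]{Ray14}.
\begin{enumerate}[(P1)]
\item Given everything revealed, the remaining infinite map has law $\Ha$.
\item The third vertex of the triangle is internal with probability $\alpha$. For $m\ge1$, it lies on the boundary $m$ steps to the left of the edge with probability
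\[\frac{p_m}{2}=\frac{(2m-2)!}{(m-1)!\,(m+1)!}\left(\frac{1-\alpha}{2\alpha}\right)^m\big((3\alpha-2)m+1\big),\]
and likewise on the right. In particular, $\sum_mp_m=1-\alpha$, and $p_m$ decays exponentially.
\item When the third vertex is $m$ steps away on the boundary, the region cut off is a Boltzmann triangulation of the $(m+1)$-gon with parameter $\alpha^2(1-\alpha)/2$. (For $m=1$ this may be a single edge.) Its number of internal vertices has mean and variance $O(m)$ \cite[Proposition 3.4]{Ray14}.
\end{enumerate}

\subsection{Exploring the black cluster}

Recolour black all boundary vertices to the left of $\rho$, and repeatedly peel the unique boundary edge joining black to white. After $k$ steps, the black part of the boundary of the unexplored map is an infinite path $P_k=(x_k(j))_{j\ge0}$, listed from right to left. We call it the \emph{stack}, and call $x_k=x_k(0)$ its \emph{top}; thus $x_0=\rho$. Step $k$ reveals a triangle with third vertex $z$, any region cut off, and the colours of the new vertices. There are three cases.
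\begin{enumerate}[(i)]
\item $z$ is internal and black. It becomes the new top of the stack. Set $\xi_k=1$.
\item $z$ is white. The stack is unchanged, and any region cut off has a white boundary. Set $\xi_k=0$.
\item $z=x_{k-1}(m)$ for some $m\ge1$. The top $m$ vertices leave the stack, and $x_k=z$. Set $\xi_k=-m$. The region cut off is a polygon with the black boundary $x_{k-1}(0),\dots,x_{k-1}(m)$. Let $B_k$ be the black cluster of this boundary within the polygon, with these $m+1$ vertices marked.
\end{enumerate}
In cases (i) and (ii), let $B_k$ be the single vertex $x_k$. In every case, the \emph{block} $B_k$ is a finite connected graph with $B_k\cap P_k=\{x_k\}$. By (P1), the steps $(\xi_k,B_k)$ are i.i.d. Put
\[S_k=\xi_1+\dots+\xi_k,\qquad w_k=|B_k|-1,\]
and give $x_k(j)$ the \emph{height} $S_k-j$. A vertex keeps its height while on the stack, and leaves as soon as $S$ falls below that height.

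\begin{lem}\label{lem:moments}
We have $\E{\xi_1}=0$, and both $\sigma^2:=\E{\xi_1^2}$ and $\E{w_1^2}$ lie in $(0,\infty)$.
\end{lem}
\begin{proof}
The second moments are handled by (P2) and (P3). The centring is how $p_c$ is identified in \cite{Ray14}, and we check it for completeness. Let $y=\frac{1-\alpha}{2\alpha}$ and $s=\sqrt{1-4y}=1-2p_c$, so that $3\alpha-2=\alpha s^2$. The Catalan series $\sum_{m\ge1}\frac{(2m-2)!}{(m-1)!\,m!}y^m=\frac{1-s}{2}$ and its derivative give
\[\sum_{m\ge1}(m+1)\frac{p_m}{2}=\alpha s^2\cdot\frac ys+\frac{1-s}{2}=\frac{1-\alpha s}{2}.\]
Subtracting $\frac12\sum_m p_m=\frac{1-\alpha}2$ leaves $\frac12\sum_m mp_m=\alpha p_c=\Pb(\xi_1=1)$.
\end{proof}

In particular, $\liminf S_k=-\infty$, so every vertex and edge of the stack eventually leaves it as part of a block. Define
\[G_k=\bigcup_{l>k}B_l,\qquad G=G_0,\]
and let $d$ be the graph distance on $G$. The graph $G_k$ contains the paths $P_l$, $l\ge k$, and is therefore connected. The pair $(G_k,P_k)$ is built from the steps after time $k$ just as $(G,P_0)$ is built from all the steps, so the two pairs have the same law.

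Once a vertex of $G$ has been cut off from the unexplored map, all its edges have been revealed, and by (i)--(iii) those leading to black vertices belong to $G$. Hence $G$ is the black cluster of $\rho$ in the recoloured map.

\begin{lem}\label{lem:cut}
\begin{enumerate}[(a)]
\item $G_{l-1}$ is obtained by attaching $B_l$ to $G_l$ at $x_l$. Consequently, $d$ restricts to the graph distance of each $G_l$ and of each $B_l$.
\item If $k<l$ and $S_l=\min_{[k,l]}S$, then $G_k$ is obtained by attaching $B_{k+1}\cup\dots\cup B_l$ to $G_l$ at $x_l$. The attached graph contains $x_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Among the vertices revealed by time $l$, only those of $P_l$ belong to $G_l$. This gives (a). In (b), let $k\le i\le l$. Then $P_l$ is the part of $P_i$ of height at most $S_l$, while $x_i$ has height $S_i\ge S_l$. So $x_i\in G_l$ only if $x_i=x_l$. Since $B_i\cap P_i=\{x_i\}$, the graph $B_{k+1}\cup\dots\cup B_l$ meets $G_l$ only in $x_l$, and it contains $x_k$. It is connected because $G_k$ is.
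\end{proof}

The \emph{label} $\ell(v)$ of a vertex $v\in G$ is the last $k$ for which $v\in B_k$. By (a), the vertices with label $k$ are the $w_k$ vertices of $B_k\setminus\{x_k\}$. In particular,
\begin{equation}\label{eq:label}
d(v,x_{\ell(v)})\le w_{\ell(v)}.
\end{equation}

\subsection{Recovering the root cluster}

Let $\tau_0=0$ and $\tau_i=\min\{k>\tau_{i-1}:S_k<S_{\tau_{i-1}}\}$ be the strict descending ladder times. Set
\[H_i=\bigcup_{\tau_{i-1}<k\le\tau_i}B_k.\]
By Lemma \ref{lem:cut}, $d$ restricts to the graph distance of $H_i$. Delete from $H_i$ any of the vertices $x_{\tau_{i-1}}(j)$, $j\ge1$, that it contains. Let $C^i$ be the component of $x_{\tau_{i-1}}$ in what remains, rooted at that vertex and equipped with its own graph distance $d_{C^i}$.

\begin{prop}\label{prop:cluster}
The graphs $C^1,C^2,\dots$ are independent copies of the root cluster. Moreover:
\begin{enumerate}[(a)]
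\item $C^i$ is the union of the blocks $B_k$, $\tau_{i-1}<k<\tau_i$, and a connected subgraph of $B_{\tau_i}\setminus\{x_{\tau_i}\}$. Thus it contains all vertices with labels in $(\tau_{i-1},\tau_i)$, and its other vertices, including its root, have label $\tau_i$.
\item $|d_{C^i}(u,v)-d(u,v)|\le w_{\tau_i}$ for all $u,v\in C^i$.
\end{enumerate}
\end{prop}
\begin{proof}
The graphs are i.i.d.\ by the strong Markov property, so we take $i=1$ and write $\tau=\tau_1$. Restoring the original boundary colours deletes the vertices $x_0(j)$, $j\ge1$, from $G$. One of these is $x_\tau$, which separates $H_1$ from the rest of $G$ by Lemma \ref{lem:cut}(b). So $C^1$ is the root cluster.

For $k<\tau$, the vertex $x_k$ has non-negative height. It therefore leaves the stack by time $\tau$, and lies in $B_{k+1}\cup\dots\cup B_\tau$. By Lemma \ref{lem:cut}(a), $H_1$ is thus built from $B_\tau$ by successively attaching $B_{\tau-1},\dots,B_1$. In other words, it consists of $B_\tau$ with connected graphs hanging from some vertices of $P_{\tau-1}$ of non-negative height.

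The part of $P_{\tau-1}$ of non-negative height is a path in $B_\tau$ that starts at $\rho$. The deleted vertices have negative height, so they lie neither on this path nor in any $B_k$ with $k<\tau$. Hence the path and the hanging graphs all survive in $C^1$, which proves (a). By \eqref{eq:cut}, passing from $H_1$ to $C^1$ changes only the contribution of $B_\tau$ to a distance. That contribution lies in $[0,w_\tau]$ in both graphs, which proves (b).
\end{proof}

\section{Scaling limit of distances}\label{sec:dist}

The following comparison between $G$ and the tree coded by $S$ is the heart of the proof.

\begin{prop}\label{prop:dist}
There is a constant $c\in(0,1]$ such that, in probability,
\[n^{-1/2}\max_{k,l\le n}\left|d(x_k,x_l)-c\,d_S(k,l)\right|\to0.\]
\end{prop}

Let $F_k(j)=d(x_k,x_k(j))$ be the distance from the top of the stack to the vertex $j$ places below it. Since the stack is a path in $G$, the function $F_k$ is $1$-Lipschitz, with $F_k(0)=0$. By Lemma \ref{lem:cut}(a), it can be computed in $G_k$, so its law does not depend on $k$.

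\begin{lem}\label{lem:exact}
For $k\le l$ and $h=\min_{[k,l]}S$,
\begin{equation}\label{eq:exact}
d(x_k,x_l)=F_k(S_k-h)+F_l(S_l-h)\le d_S(k,l).
\end{equation}
\end{lem}
\begin{proof}
Choose $r\in[k,l]$ with $S_r=h$. Then $x_r$ is the vertex of height $h$ on both $P_k$ and $P_l$. As $x_l\in G_r$, Lemma \ref{lem:cut}(b) gives $d(x_k,x_l)=d(x_k,x_r)+d(x_r,x_l)$, which is the identity. The inequality follows from $F_k(j),F_l(j)\le j$.
\end{proof}

\begin{lem}\label{lem:LLN}
Almost surely, $F_0(j)/j\to c:=\E{d(x_0,x_{\tau_1})}/\E{-S_{\tau_1}}\in(0,1]$ as $j\to\infty$.
\end{lem}
\begin{proof}
Let $h_i=-S_{\tau_i}$, so that $x_{\tau_i}=x_0(h_i)$. By Lemma \ref{lem:cut}(b),
\[F_0(h_i)=\sum_{r=1}^id(x_{\tau_{r-1}},x_{\tau_r}).\]
The $r$th term can be computed in $H_r$, so the terms are i.i.d. The first lies in $(0,h_1]$. Also $\E{h_1}<\infty$, as for every centred walk of finite variance \cite[Section XVIII.5]{Fel71}. The strong law of large numbers gives $F_0(h_i)/h_i\to c$ and $h_{i+1}/h_i\to1$. Since $F_0$ is $1$-Lipschitz, the result follows.
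\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dist}]
Put $\Delta_k(J)=\max_{j\le J}|F_k(j)-cj|$. The law of $\Delta_k$ does not depend on $k$, and $\Delta_0(J)/J\to0$ almost surely by Lemma \ref{lem:LLN}.

Fix $L\ge1$, and let $k_i=\lfloor in/L\rfloor$ for $0\le i\le L$. Let $J_n$ be the oscillation of $S$ on $[0,n]$, and let $\omega_{n,L}$ be its largest oscillation on an interval $[k_i,k_{i+1}]$. For $k$ in such an interval, \eqref{eq:exact} gives $d(x_k,x_{k_i})\le d_S(k,k_i)\le2\omega_{n,L}$. Move $k$ and $l$ to grid points by the triangle inequality, and apply the identity in \eqref{eq:exact} there. This yields
\[\max_{k,l\le n}\left|d(x_k,x_l)-c\,d_S(k,l)\right|\le2\max_{0\le i\le L}\Delta_{k_i}(J_n)+8\omega_{n,L}.\]
By Donsker's theorem, $J_n/\sqrt n$ is tight. For any fixed $A$, each of the $L+1$ variables $\Delta_{k_i}(A\sqrt n)/\sqrt n$ tends to $0$ in probability. So the first term is $o(\sqrt n)$ in probability. By Donsker's theorem again, $\omega_{n,L}/\sqrt n\to0$ in probability as $n\to\infty$ and then $L\to\infty$.
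\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set
\[\beta=1/\E{w_1},\qquad N=\beta n,\qquad\gamma=c\sigma\sqrt\beta,\]
so that $\gamma\sqrt n=c\sigma\sqrt N$. By Proposition \ref{prop:cluster}, the first of the graphs $C^1,C^2,\dots$ with at least $n$ vertices has the law of $C_n$. We take it to be $C_n$.

Consider the following limits, for every $A<\infty$:
\begin{align}
\sup_{t\le A}\left|\frac{S_{\lfloor Nt\rfloor}}{\sigma\sqrt N}-W_t\right|&\to0,\label{A}\\
\sup_{t\le A}\bigg|\frac1n\sum_{k\le Nt}w_k-t\bigg|&\to0,\label{B}\\
n^{-1/2}\max_{k\le AN}w_k+n^{-1/2}\max_{k,l\le AN}\left|d(x_k,x_l)-c\,d_S(k,l)\right|&\to0.\label{C}
\end{align}
The limit \eqref{B} holds in probability by the law of large numbers. So does \eqref{C}, by $\E{w_1^2}<\infty$ and Proposition \ref{prop:dist}. By Donsker's theorem and Skorohod's representation theorem, we can therefore place $W$ and, for each $n$, a copy of the sequence of steps on one probability space, so that \eqref{A}--\eqref{C} all hold almost surely. We suppress the dependence of the steps on $n$. Fix an outcome for which these limits, (W1) and (W2) hold. The rest of the proof is deterministic.

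\medskip\noindent\textbf{Step 1: locating $C_n$.}
Let $\ZZ_n=\{\tau_i/N:i\ge0\}$. By \eqref{A}, every limit of points of the sets $\ZZ_n$ belongs to $\ZZ$. Conversely, suppose that an open interval meets $\ZZ$. By (W1) and \eqref{A}, the rescaled walk reaches a new minimum in that interval for all large $n$, so the interval meets $\ZZ_n$.

It follows that the gap $(a_n,b_n)$ of $\ZZ_n$ containing $(a+b)/2$ satisfies $a_n\to a$ and $b_n\to b$. Furthermore, for some $\eta>0$ and all large $n$, every earlier gap is shorter than $1-\eta$. Otherwise, a subsequence of these gaps would converge to an open subinterval of $[0,a]$ of length at least $1$ that avoids $\ZZ$, contrary to (W2).

By Proposition \ref{prop:cluster}(a) and \eqref{B},
\[\frac{|C^i|}{n}=\frac{\tau_i-\tau_{i-1}}{N}+o(1),\]
uniformly over $i$ with $\tau_i\le(b+1)N$. Since $b-a>1$, for large $n$ the graph $C_n$ is the one corresponding to the gap $(a_n,b_n)$.

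\medskip\noindent\textbf{Step 2: convergence.}
Define $f_n:C_n\to\T$ by $f_n(v)=\pi(\ell(v)/N)$. By Proposition \ref{prop:cluster}(b), \eqref{eq:label}, \eqref{C} and \eqref{A}, uniformly in $u,v\in C_n$,
\[\frac{d_n(u,v)}{\gamma\sqrt n}=\frac{d_S(\ell(u),\ell(v))}{\sigma\sqrt N}+o(1)=d_W\!\left(\frac{\ell(u)}N,\frac{\ell(v)}N\right)+o(1)=d_\T(f_n(u),f_n(v))+o(1).\]
The last equality holds because $\ell/N$ takes values in $(a_n,b_n]$ on $C_n$, and $d_W$ is continuous.

By Proposition \ref{prop:cluster}(a) and \eqref{B}, the image of $\nu_n/n$ under $\ell/N$ converges weakly to Lebesgue measure on $[a,b]$. As $\pi$ is continuous, its image under $f_n$ converges weakly to $\nu_\T$. Finally, the root of $C_n$ is sent to $\pi(b_n)\to\rho_\T$. Lemma \ref{lem:GHP} now gives pointed GHP convergence, almost surely in this coupling. \qed

\section{Random walk scaling limit}\label{sec:RW}

A compact resistance metric space with a finite measure of full support has an associated Markov process. For $(\T,d_\T,\nu_\T)$, this is the Brownian motion $X^\T$. For a finite graph with its effective resistance and degree measure, it is the simple random walk with mean-one exponential holding times. Dividing the metric by $r$ and the measure by $r'$ speeds the process up by the factor $rr'$. We count parallel edges with multiplicity; the proof is the same if they are merged.

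We quote the following case of Croydon's theorem \cite[Theorem 1.2 and its extension in Section 7]{Cro18}, in which the spaces are mapped into $K$ by $f_n$ and by the identity.

\begin{theorem}\label{thm:Cro}
In the setting of Lemma \ref{lem:GHP}, suppose that all the metrics are resistance metrics and all the measures have full support. Let $Y^n$ and $Y$ be the associated processes, started at the roots. Then $f_n(Y^n)\to Y$ in distribution in the Skorohod space of paths in $K$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:RW}]
We used only three properties of $d$ above: it is a metric, it is at most the graph distance, and it behaves under attachment as described around \eqref{eq:cut}. Effective resistance has all three, the last by the series law. (On $G$, it is computed in $H_1\cup\dots\cup H_i$ for any sufficiently large $i$.) So Propositions \ref{prop:cluster}(b) and \ref{prop:dist} hold for resistance, with a constant $c'\in(0,1]$ in place of $c$.

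Let $e_k$ be the number of edges of $B_k$. By Euler's formula, a triangulated polygon has at most three times as many edges as vertices. So $\kappa:=2\E{e_1}\in(0,\infty)$ by (P2) and (P3). Choose the coupling of Section \ref{sec:proof} so that, in addition, \eqref{C} holds for resistance with the constant $c'$, and
\begin{equation}\label{eq:edges}
\frac{1}{\kappa N}\sum_{k\le Nt}2e_k\to t\qquad\text{locally uniformly in }t.
\end{equation}

Write $R_n$ and $\tilde\nu_n$ for the resistance metric and degree measure of $C_n$. As in Step 2, the distortion of $f_n$ for the metric $R_n/(c'\sigma\sqrt N)$ tends to $0$. Distinct blocks share no edge. So, by Proposition \ref{prop:cluster}(a) and \eqref{eq:edges}, $\tilde\nu_n$ is the sum of the degree measures of the blocks $B_k$, $a_nN<k<b_nN$, and a measure of mass $o(N)$. These blocks have diameter $o(\sqrt n)$, so $f_n$ maps each one that has an edge to within $o(1)$ of $\pi(k/N)$, uniformly in $k$. By \eqref{eq:edges}, the image of $\tilde\nu_n/(\kappa N)$ under $f_n$ converges weakly to $\nu_\T$.

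Let $\theta=c'\sigma\kappa\beta^{3/2}$, and condition on the graphs and on $W$. By Theorem \ref{thm:Cro}, the image under $f_n$ of the continuous-time walk, sped up by $\theta n^{3/2}$, converges in distribution to $X^\T$. The discrete-time walk is obtained from the continuous-time one by the piecewise linear time change that sends each integer $k$ to the $k$th jump time. After rescaling, this time change tends to the identity, locally uniformly in probability. Hence
\[\big(f_n(X^n_{\lfloor\theta n^{3/2}t\rfloor})\big)_{t\ge0}\overset{(d)}{\longrightarrow}X^\T.\]
Now embed $(C_n,d_n/(\gamma\sqrt n))$ and $\T$ in $C_n\sqcup\T$ as in the proof of Lemma \ref{lem:GHP}. There the walk stays within $\delta_n$ of its image under $f_n$. This gives the joint convergence conditionally on the environments, and averaging over them completes the proof.
\end{proof}

\appendix

\section{List of notation}\label{sec:notation}

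\begin{center}
\begin{tabular}{l|l}
\textbf{Notation}&\textbf{Meaning}\\\hline
$d_g$&tree pseudo-metric coded by $g$\\
$W$, $(a,b)$, $\pi$&Brownian motion, its first long excursion interval, projection onto $\T$\\
$P_k$, $x_k$, $S_k$&stack after $k$ steps, its top, height of its top\\
$B_k$, $w_k$&block of step $k$, and $|B_k|-1$\\
$G_k$, $G$, $d$&union of the blocks after time $k$, $G_0$, graph distance on $G$\\
$\ell(v)$&index of the last block containing $v$\\
$\tau_i$, $H_i$, $C^i$&ladder times, the graph between two of them, the cluster inside it\\
$F_k(j)$, $c$&distance from $x_k$ to depth $j$ in the stack, and its growth rate
\end{tabular}
\end{center}

\end{document}
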